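\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the Frobenius images of a non-smooth point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pp$ be a non-smooth point on a regular geometrically integral curve in characteristic $p$. A theorem of Hilario and St\"ohr bounds, in terms of the geometric $\de$-invariant of $\pp$, the number of normalized Frobenius pullbacks after which $\pp$ becomes separable, or rational if it is non-decomposed. We give a short self-contained proof of the full theorem. It rests on a count of orders of power series and on the chain rule, and it needs neither the theory of singular primes nor the combinatorics of partitions used in the original argument.
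\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic a fibration between smooth varieties may have only singular fibres. This failure of Bertini's theorem was observed by Zariski \cite{Zar44}, and it enters the classification of surfaces through the quasi-elliptic fibrations \cite{BM76}. The generic fibre of such a fibration is regular, but it acquires singularities when its imperfect base field is extended to the algebraic closure.

Consider a regular geometrically integral curve $C$ over a field $K$ of characteristic $p>0$. The \emph{geometric $\de$-invariant} $\de(\pp)$ of a closed point $\pp\in C$ is the $\ov K$-codimension of $\ov K\otimes_K\OO_\pp$ in its normalization. It is finite, and it is positive exactly when $\pp$ is non-smooth. To study such a point one follows its images $\pp_n$ along the tower
\[ C=C_0\to C_1\to C_2\to\cdots, \]
where $C_n$ is the normalization of the Frobenius pullback $C^{(p^n)}$. A point is \emph{separable} if its residue field is separable over $K$, and \emph{non-decomposed} if it has a single preimage in $C\otimes_K\ov K$. The purpose of this note is to give a simple proof of the following theorem of Hilario and St\"ohr \cite[Theorem~1.1]{HiSt25}.

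\begin{thm}[see Theorem~\ref{main}]\label{intro}
Let $\pp$ be a non-smooth point of $C$, and put $d:=\de(\pp)/[\ka(\pp):K]_{sep}$.
\begin{enumerate}[\upshape (i)]
\item The point $\pp_n$ is separable whenever $n\geq\log_p(2d+1)$. Unless the integer $\frac{2d}{p-1}$ is a sum $p^j+\dots+p^i$ of consecutive powers of $p$, where $0\leq j\leq i$, it suffices that $n\geq\log_p(2d+1)-1$.
\item If $\pp$ is non-decomposed, then $d=\de(\pp)$ and $\pp_n$ is rational for the same values of $n$.
\end{enumerate}
\end{thm}

A rational image $\pp_n$ is the starting point of the algorithm of Bedoya and St\"ohr \cite{BedSt87} for computing the invariants of $\pp$. The case of (ii) with $p>2$ and $\de(\pp)=p(p-1)/2$ is due to Salom\~ao \cite[Corollary~3.3]{Sal11}. The bound is optimal for $p=2$ \cite[Proposition~2.25]{HiSt25}, and Hilario \cite{Hi24} has built on it to find the optimal bound for every $p$.

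The proof in \cite{HiSt25} works with the differences $\De_n=\de(\pp_n)-\de(\pp_{n+1})$. It imports from St\"ohr \cite{St88} the inequality $p\De_{n+1}\leq\De_n$, the Gorenstein property of the extended local rings and a divisibility theorem for their conductors, and from Stichtenoth \cite{Sti78} a criterion for singularity. These results lead to a maximum over a set of partitions of $\frac{2d}{p-1}$, which is then evaluated by induction.

We work instead with the order $r_n$ of the differential of a generator of $\OO_{\pp_n}$ over $\OO_{\pp_{n+1}}$. Suppose that $K$ is separably closed, let $\pp_s$ be the first smooth image of $\pp$, and let $p^j$ be its degree. Then $\pp_{s+j}$ is rational and
\[ 2\de(\pp)=(p-1)(r_0+pr_1+\dots+p^{s-1}r_{s-1}). \]
The chain rule shows that $r_0,\dots,r_{s-1}$ are positive multiples of $p^j$. So $2\de(\pp)$ is a multiple of $p^j$ and is at least $p^{s+j}-p^j$. Either it equals this number, or it is at least $p^{s+j}$. These are the two cases of the theorem.

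Several ingredients are known, although we prove all of them. The recursion behind the displayed formula is that of Bedoya and St\"ohr \cite[Theorem~2.3]{BedSt87}. The passage to the separable closure, and the plan of making the point first smooth and then rational, come from \cite{HiSt25}. The integer $r_0+1$ is the \emph{differential degree} of Borelli, Moreira and Salom\~ao \cite{BMS25}, who relate it to the semigroup, the conductor and the degree of the point. Nagamachi and Takamatsu \cite{NT21} compute $\de$-invariants by a similar count, and give an elementary proof of St\"ohr's inequality. Our contribution is the observation that one application of the chain rule to the $r_n$ replaces both the conductor theory and the partition problem (see Remark~\ref{compare}).

The proof occupies Section~\ref{proof}, where we use only textbook facts on valuations, function fields and normalization. Section~\ref{examples}, which is not needed for the proof, illustrates the exceptional case.

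\section{Singular primes and orders of differentials}\label{proof}

Let $F|K$ be the function field of $C$, so that $\ov F:=\ov K\otimes_KF$ is a one-dimensional function field over $\ov K$. We view a closed point $\pp$ as a prime of $F|K$, and call it \emph{singular} if $\de(\pp)>0$. The function field of $C_n$ is $F_n=KF^{p^n}$, and $\pp_n$ is the restriction of $\pp$ to $F_n$. Since $\ov K\otimes_KF_n=\ov F^{p^n}$ and $[\ov F:\ov F^p]=p$, each extension $F_n|F_{n+1}$ has degree $p$. We write $\OO_n$ for the valuation ring of $\pp_n$, and $\deg(\pp_n)=[\ka(\pp_n):K]$ for its degree. Note that
\[ \ka(\pp)=\ka(\pp_0)\supseteq\ka(\pp_1)\supseteq\ka(\pp_2)\supseteq\dots\supseteq K. \]

\emph{Up to and including Corollary~\ref{dichotomy} we assume that $K$ is separably closed.} Then $\ov F|F$ is purely inseparable, and so $\pp$ has a unique extension to $\ov F$. We choose a local parameter $t$ at this extension, and expand the elements of $\ov F$ as Laurent series in $t$ over $\ov K$. The elements of $\ov F^{p^n}$ are then Laurent series in $t_n:=t^{p^n}$, and we denote their order in $t_n$ by $\ord_n$. Put
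\[ A_n:=\ov K\otimes_K\OO_n,\qquad B_n:=\ov F^{p^n}\cap\ov K[[t_n]]. \]
As $B_n$ is the only valuation ring of $\ov F^{p^n}$ lying over $\OO_n$, it is the normalization of $A_n$. Thus $\de(\pp_n)=\dim B_n/A_n$, where $\dim$ means dimension over $\ov K$.

For $0\neq u\in\OO_n$ the finite-dimensional spaces $B_n/A_n$ and $uB_n/uA_n$ are isomorphic. Hence $\dim B_n/uB_n=\dim A_n/uA_n=\dim_K\OO_n/u\OO_n$, that is,
\begin{equation}\label{degree}
\ord_n(u)=\deg(\pp_n)\,v_{\pp_n}(u).
\end{equation}
Applying this at levels $n$ and $n+1$ to a local parameter at $\pp_{n+1}$, we get the usual equality $ef=p$ for the ramification index $e$ and the inertia degree $f$ of $\pp_n|\pp_{n+1}$. If $e=p$, let $z_n\in\OO_n$ be a local parameter. If $f=p$, let $z_n\in\OO_n$ lift a generator of $\ka(\pp_n)|\ka(\pp_{n+1})$. In both cases the value of a sum $\sum_{k<p}a_kz_n^k$ with $a_k\in F_{n+1}$ is the least value of its terms, and therefore
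\begin{equation}\label{basis}
\OO_n=\OO_{n+1}\oplus\OO_{n+1}z_n\oplus\dots\oplus\OO_{n+1}z_n^{p-1}.
\end{equation}
The series $z_n$ is not a series in $t_n^p$, since otherwise the same would hold for all elements of $\ov F^{p^n}=\ov F^{p^{n+1}}(z_n)$, including $t_n$. So we may define the non-negative integer
\[ r_n:=\ord_n(dz_n/dt_n). \]

\begin{prop}\label{key}
For each $n\geq0$ we have:
\begin{enumerate}[\upshape (i)]
\item $2\de(\pp_n)=2p\,\de(\pp_{n+1})+(p-1)r_n$;
\item $r_n-r_{n+1}$ is a non-negative multiple of $\deg(\pp_{n+1})$;
\item if $r_n=0$ and $\deg(\pp_n)=p^j$, then $\pp_{n+j}$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $F$ by $F_n$ we may assume $n=0$. Write $z_0=\sum_{i\geq0}c_it^i$, so that $b:=r_0+1$ is the smallest exponent prime to $p$ with $c_b\neq0$.

(i) By \eqref{basis}, the ring $A_0=\bigoplus_{k<p}A_1z_0^k$ has codimension $p\,\de(\pp_1)$ in $M:=\bigoplus_{k<p}B_1z_0^k$. It remains to find the codimension of $M$ in $B_0$. The function $w:=z_0-\sum_{i<b}c_it^i$ has order $b$ and differs from $z_0$ by an element of $\ov K[t^p]\subset B_1$, so $M=\bigoplus_{k<p}B_1w^k$. Put $q_k:=\lfloor kb/p\rfloor$ for $0\leq k<p$. As $b$ is prime to $p$, the orders $kb-pq_k$ of the functions $w^k/t_1^{q_k}$ are a permutation of $0,\dots,p-1$. These functions therefore form a basis of $B_0$ over $B_1$, as in the ramified case of \eqref{basis}, and
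\[ \dim B_0/M=\sum_{k<p}q_k=\frac1p\sum_{k<p}(kb-k)=\frac{(p-1)r_0}{2}. \]

(ii) Since $z_0^p\in\OO_1$, by \eqref{basis} there is a polynomial $g$ over $\OO_2$ such that $z_0^p=g(z_1)$. The coefficients of $g$ are series in $t_1^p$, so the chain rule gives
\[ \frac{dz_0^p}{dt_1}=g'(z_1)\,\frac{dz_1}{dt_1}. \]
The left-hand side equals $\sum i\,c_i^p\,t_1^{i-1}$, which has order $r_0$ in $t_1$. Thus $r_0-r_1=\ord_1(g'(z_1))$. As $g'(z_1)\in\OO_1$, the claim follows from \eqref{degree}.

(iii) The residue class $c_0$ of $z_0$ lies in $\ka(\pp)$, which is purely inseparable of degree $p^j$ over $K$. Hence $c_0^{p^j}\in K$, and $u:=(z_0-c_0)^{p^j}$ belongs to $\OO_j$. The hypothesis $r_0=0$ means $c_1\neq0$, so $\ord_j(u)=1$. Now \eqref{degree} gives $\deg(\pp_j)=1$.
\end{proof}

\begin{cor}\label{dichotomy}
Let $\pp$ be singular. Then $p-1$ divides $2\de(\pp)$, and there are integers $m>j\geq0$ such that $\pp_m$ is rational and
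\[ 2\de(\pp)=p^m-p^j\qquad\text{or}\qquad2\de(\pp)\geq p^m. \]
\end{cor}

\begin{proof}
We apply the three parts of the proposition. By (i) we have $\de(\pp_{n+1})\leq\de(\pp_n)/p$, so there is a smallest $s\geq1$ with $\de(\pp_s)=0$. Again by (i) we get $r_s=0$, $r_{s-1}>0$ and
\begin{equation}\label{sum}
2\de(\pp)=(p-1)(r_0+pr_1+\dots+p^{s-1}r_{s-1}).
\end{equation}
Write $\deg(\pp_s)=p^j$ and $m:=s+j$. By (iii) the prime $\pp_m$ is rational. Since $p^j$ divides the degrees of $\pp_1,\dots,\pp_s$, part (ii) shows that $r_{s-1},\dots,r_0$ are positive multiples of $p^j$. So by \eqref{sum} the integer $2\de(\pp)$ is a multiple of $p^j$ and is at least $p^j(p^s-1)=p^m-p^j$. The next multiple of $p^j$ is $p^m$.
\end{proof}

We now allow $K$ to be any field of characteristic $p$, and prove Theorem~\ref{intro}.

\begin{thm}\label{main}
Let $\pp$ be a singular prime of $F|K$, and put $d:=\de(\pp)/[\ka(\pp):K]_{sep}$. Then $\frac{2d}{p-1}$ is an integer. Suppose that $n\geq\log_p(2d+1)$, or that $n\geq\log_p(2d+1)-1$ and $\frac{2d}{p-1}$ is not a sum of consecutive powers of $p$. Then
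\begin{enumerate}[\upshape (i)]
\item $\pp_n$ is separable;
\item if $\pp$ is non-decomposed, then $d=\de(\pp)$ and $\pp_n$ is rational.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $K$ is separably closed, so that $d=\de(\pp)$, and take $m$ and $j$ from Corollary~\ref{dichotomy}. In both of its cases $2d\geq p^{m-1}$, so $p^n>2d$ implies $n\geq m$. If $\frac{2d}{p-1}$ is not a sum of consecutive powers of $p$, then it differs from $p^j+\dots+p^{m-1}=\frac{p^m-p^j}{p-1}$. Hence $2d\geq p^m$, and already $p^{n+1}>2d$ implies $n\geq m$. Thus $\pp_n$ is rational under either hypothesis.

In general, let $L:=K^{sep}$ and $N:=[\ka(\pp):K]_{sep}$. A separable extension of the base field preserves normality \cite[IV.6.14.2]{EGA}. So $L\otimes_K\OO_\pp$ is the integral closure of $\OO_\pp$ in $LF$, and its localizations at maximal ideals are the valuation rings $\OO_\fq$ of the primes $\fq$ of $LF|L$ over $\pp$. These primes correspond to the maximal ideals of $L\otimes_K\ka(\pp)$, that is, to the $N$ embeddings of $\ka(\pp)$ into $\ov K$ over $K$. They are permuted transitively by $\Aut(\ov K|K)$, and so they have the same $\de$-invariant. The rings $\ov K\otimes_L\OO_\fq$ are the localizations of $\ov K\otimes_K\OO_\pp$ at its maximal ideals, and normalization commutes with localization. Hence $\de(\pp)=\sum_\fq\de(\fq)$, and each $\fq$ has $\de(\fq)=d$.

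By the separably closed case $\frac{2d}{p-1}$ is an integer, and the restriction $\fq_n$ of $\fq$ to $L(LF)^{p^n}=LF_n$ has residue field $L$. As $\fq_n$ lies over $\pp_n$, we obtain $\ka(\pp_n)\subseteq L$, which proves (i). If $\pp$ is non-decomposed then $N=1$. So $d=\de(\pp)$, and the subfield $\ka(\pp_n)$ of $\ka(\pp)$ is both separable and purely inseparable over $K$. This proves (ii).
\end{proof}

\begin{rem}\label{compare}
Let $K$ be separably closed and $\De_n=\de(\pp_n)-\de(\pp_{n+1})$. Subtracting two consecutive instances of Proposition~\ref{key}(i) gives
\[ \tfrac2{p-1}(\De_n-p\De_{n+1})=r_n-r_{n+1}. \]
So the non-negativity in Proposition~\ref{key}(ii) is St\"ohr's inequality $p\De_{n+1}\leq\De_n$. Since $\deg(\pp_{n+1})$ divides $p\deg(\pp_{n+2})$, a descending induction shows that the divisibility in (ii) amounts to the divisibility of each $\frac2{p-1}\De_n$ by $\deg(\pp_{n+1})$, which is obtained from conductors in \cite[Proposition~2.8]{HiSt25}. Part (iii) takes the place of \cite[Propositions~2.9 and~2.11]{HiSt25}, and the last two sentences in the proof of Corollary~\ref{dichotomy} take the place of the partition problem \cite[Proposition~2.23]{HiSt25}.
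\end{rem}

\section{Curves realizing the exceptional case}\label{examples}

In the proof of Corollary~\ref{dichotomy}, the equality $2\de(\pp)=p^{s+j}-p^j$ holds precisely when $r_0=\dots=r_{s-1}=p^j$. The following variants of examples in \cite{HiSt25,Hi24} have this property.

\begin{example}
Let $K$ be separably closed, $a\in K\setminus K^p$ and $s,j\geq1$. Define $F=K(x,y)$ by
\[ y^{p^s}=x(x^{p^j}-a). \]
The right-hand side has non-zero derivative $x^{p^j}-a$, so the curve is geometrically integral and $F_s=K(x)$. Let $\pp$ be the zero of $x^{p^j}-a$. Then $\pp_s$ is non-singular of degree $p^j$, with local parameter $y^{p^s}$. Hence $\pp|\pp_s$ is totally ramified, and we may take $z_n=y^{p^n}$ for $n<s$, and $t_s=x-a^{1/p^j}$. This gives
\[ r_n=\ord_s(dy^{p^s}/dt_s)=p^j\qquad(0\leq n<s), \]
and so $2\de(\pp)=p^{s+j}-p^j$ by \eqref{sum}. The prime $\pp_{s+j-1}$ of $K(x^{p^{j-1}})$ has residue field $K(a^{1/p})$ and is not rational.

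For $j=0$ the number $p^s-1$ is even only if $p>2$. In this case consider the zero $\pp$ of $x$ on the curve $y^{p^s}=a+x^2$. Now $\pp_s$ is rational and $\ka(\pp)=K(a^{1/p^s})$, so we may again take $z_n=y^{p^n}$ for $n<s$, with $t_s=x$. Then $r_0=\dots=r_{s-1}=1$ and $2\de(\pp)=p^s-1$, while $\pp_{s-1}$ has degree $p$.
\end{example}

In both cases $n=s+j-1$ satisfies $n\geq\log_p(2\de(\pp)+1)-1$, although $\pp_n$ is not rational. Thus the exception in Theorem~\ref{intro} is needed for every integer $d$ to which it applies.

\end{document}
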